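# Monomorphism categories of finite type: a classification for all quivers and all algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field, we determine all finite-dimensional algebras whose submodule category has finite representation type. Equivalently, we determine all representation-finite stable Auslander algebras. The criterion is that four patterns, each with at most eight vertices, do not occur in the Auslander–Reiten quiver with its projective vertices deleted. We then classify the monomorphism categories of finite type for all acyclic quivers and all algebras.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic. Algebras are basic and finite-dimensional, modules are finite-dimensional, and $\ell$ denotes length. A Krull–Schmidt category is *of finite type* if it has finitely many indecomposables up to isomorphism.

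For a finite acyclic quiver $Q$, let $\operatorname{mono}(Q,\Lambda)$ be the category of representations $X$ of $Q$ in $\operatorname{mod}\Lambda$ such that every map $\bigoplus_{j\to i}X_j\to X_i$ is injective. Write $\vec A_n$ for the linearly oriented quiver of type $A_n$. The submodule category is $\mathcal S(\Lambda)=\operatorname{mono}(\vec A_2,\Lambda)$.

### Previous results

Hafezi and Mahdavi [HM] proved a covering theorem for morphism and submodule categories. It assumes a torsion-free group and a representation-finite quotient algebra. They deduced that, for $\Lambda$ connected, representation-finite and **self-injective**, and $\operatorname{char}k\ne2$, the category $\mathcal S(\Lambda)$ is of finite type exactly when $\Lambda$ has Dynkin type $A_n$ with $n\le4$. Hiramae [Hi, Proposition 5.2] removed the restriction on the characteristic.

The other classifications I know of also concern special classes of algebras; see the survey [Kv].

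* The algebras $k[x]/(x^n)$ were treated by Plahotnik and Simson for linear quivers, and by Lu [Lu] for all quivers.
* Submodule categories of path algebras, and the categories $\operatorname{mono}(\vec A_m,k\vec A_n)$, were treated in [BBOS].
* Nakayama algebras with radical square zero were treated for all quivers in [GKKP].

For ordinary Auslander algebras there is a finiteness criterion in terms of the universal cover of the Auslander–Reiten quiver [IPTZ]. The general strategy of passing to that cover is also used here.

### New results

A *translation quiver* is a locally finite quiver without loops or multiple arrows, with a partial injection $\tau$ on its vertices, such that the direct successors of $\tau v$ are the direct predecessors of $v$. These are the *middle vertices* of the *mesh* with *source* $\tau v$ and *sink* $v$. We regard $\tau v$ as undefined if there are no middle vertices. Every full subquiver is then a translation quiver. From now on, successors and predecessors are always direct.

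For $\Lambda$ representation-finite, let $\underline\Gamma_\Lambda$ be its Auslander–Reiten quiver with **only the projective vertices** deleted. It is the quiver of the stable Auslander algebra. Consider the following translation quivers.

```
    P0           P1        P2             P3

     •            •       •   •                 •
   ↗   ↘         ↗ ↘       ↘ ↗                  |
 • → • → •      •   •       •         a0 → a1 → a2
   ↘   ↗         ↘ ↗       ↗ ↘        ↓    ↓    ↓
     •            •       •   •       b0 → b1 → b2
                 ↗ ↘       ↘ ↗        |
                •   •       •         •
                 ↘ ↗       ↗ ↘
                  •       •   •
```

In $P_0,P_1,P_2$, the map $\tau$ sends the right end of each row with several vertices to its left end. In $P_3$ we have $\tau b_i=a_{i-1}$, and the two unoriented edges may have any orientation.

A pattern *occurs* in $\Delta$ if there is a quiver map from it to $\Delta$ that commutes with $\tau$ and never identifies two arrows with a common start or a common end. The map need not be injective.

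**Theorem A.** *For any algebra $\Lambda$ the following are equivalent.*

1. *$\mathcal S(\Lambda)$ is of finite type.*
2. *$\Lambda$ and its stable Auslander algebra are representation-finite.*
3. *$\Lambda$ is representation-finite, and none of $P_0,P_1,P_2,P_3$ occurs in $\underline\Gamma_\Lambda$.*

*None of the four patterns can be omitted.*

**Theorem B.** *Let $Q$ be connected and acyclic, and let $\Lambda$ be any non-semisimple algebra. Then $\operatorname{mono}(Q,\Lambda)$ is of finite type if and only if $\Lambda$ is representation-finite, $Q$ is Dynkin, and the following condition holds.*

| $Q$ | Condition |
|---|---|
| $A_1$ | None. |
| $A_2$ | None of $P_0,\dots,P_3$ occurs in $\underline\Gamma_\Lambda$. |
| $\vec A_3$ | In $\underline\Gamma_\Lambda$, every mesh has one middle vertex, and no vertex has both two predecessors and two successors. |
| Non-linear $A_3$, or any $A_4$ | $\Lambda$ is Nakayama and $\operatorname{rad}^3\Lambda=0$. |
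| Any other Dynkin quiver | $\Lambda$ is Nakayama and $\operatorname{rad}^2\Lambda=0$. |

For semisimple $\Lambda$ the category consists of projective representations, so it is always of finite type.

**Theorem C.** *There is an absolute constant $C$ with the following property. If $\mathcal S(\Lambda)$ is of finite type, then $\Lambda$ is special biserial, every indecomposable $\Lambda$-module has length at most $6$, and every indecomposable object $(X\subseteq Y)$ of $\mathcal S(\Lambda)$ has $\ell(Y)\le C$.*

The constant obtained below is crude. Proposition 8 also removes the hypotheses on the group and the quotient from the covering theorem of [HM]. That extension is a short consequence of classical covering theory.

## 2. Results used

**(T1) Coverings** [Ga, MP]. Let $R\to R/G$ be a Galois covering of locally bounded categories. Then $R$ is locally representation-finite if and only if $R/G$ is. In that case push-down induces a Galois covering $\operatorname{ind}R\to\operatorname{ind}(R/G)$.

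**(T2) Tits forms.** Let $A$ be a connected algebra whose quiver is acyclic and has no multiple arrows. If $A$ is representation-finite, its Tits form is weakly positive [Bo].

The *separation condition* requires, for each vertex $a$, that distinct indecomposable summands of the radical of the projective at $a$ be supported in distinct components of the quiver obtained by deleting all vertices with a path to $a$. It implies that $A$ has a preprojective component [ASS, IX.4]. When such a component exists, the following hold.

* If $A$ is representation-finite, all indecomposables are directing. Their dimension vectors are precisely the positive roots of the Tits form [Bo]. By Ovsienko's theorem these have coordinates at most $6$ [Ri].
* If $A$ is representation-infinite but $A/AeA$ is representation-finite for every idempotent $e\ne0$, then $A$ is tame concealed [HV].

**(T3) Tilted algebras** [Ri, §§2.4, 4.2, 4.3]. Tame concealed algebras and algebras with a sincere directing module are tilted. A tilted algebra has global dimension at most $2$, its Tits form equals its Euler form, and each indecomposable has projective or injective dimension at most $1$.

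A sincere directing module has both dimensions at most $1$. A tame concealed algebra has a sincere module with both dimensions at most $1$ whose dimension vector lies in the radical of the Euler form.

**(T4) Biserial algebras.** Let $\Lambda$ be representation-finite. Suppose the middle term of each almost split sequence has at most two indecomposable summands that are not projective-injective. Then $\Lambda$ is biserial [AR2], and hence special biserial [SW].

Over a representation-finite special biserial algebra, each indecomposable is a string module or a projective-injective whose radical is a string module. One can fix an irreducible map for each arrow of the Auslander–Reiten quiver, namely the canonical inclusion or projection, so that all almost split sequences are built from nonzero scalar multiples of these maps [SW, WW, BR].

**(T5) Functors** [Ha, Theorem 3.2]. Apart from the objects $(0\subseteq Y)$ and $(Y\subseteq Y)$, the indecomposables $(X\subseteq Y)$ correspond bijectively to the indecomposable finitely presented functors $F$ on the stable module category. The correspondence is given by minimal projective resolutions
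$$0\to\operatorname{Hom}(-,X)\to\operatorname{Hom}(-,Y)\to\operatorname{Hom}(-,Y/X)\to F\to0 .$$
This gives the known equivalence (1)⇔(2) of Theorem A.

**(T6) Stable representations** [GKKP]. The non-injective indecomposables of $\operatorname{mono}(Q,\Lambda)$ correspond bijectively to the indecomposables of $\operatorname{rep}(Q,\overline{\operatorname{mod}}\,\Lambda)$. There are finitely many indecomposable injective objects. Using $\tau$, we may replace $\overline{\operatorname{mod}}\,\Lambda$ by $\underline{\operatorname{mod}}\,\Lambda$.

## 3. A finiteness criterion for mesh categories

### 3.1. Mesh categories

A *mesh category* $k[\Delta]$ is the path category of $\Delta$ modulo one relation for each mesh. The relation is a linear combination of all paths of length two in that mesh, with arbitrary nonzero coefficients. For a full subquiver $R$, killing the other vertices gives a mesh category $k[R]$. Modules over these categories are covariant representations.

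For finite acyclic $R$, the Tits form of $k[R]$ is
$$\chi(x)=\sum_vx(v)^2-\sum_{u\to v}x(u)x(v)+\sum_vx(\tau v)x(v).$$
Here and below, $x$ has value $0$ on undefined vertices. The associated symmetric bilinear form satisfies
$$(x,e_v)=2x(v)+x(\tau v)+x(\tau^{-1}v)-\sum_{u\text{ adjacent to }v}x(u).\tag{1}$$

Each $k[P_i]$ is representation-infinite by (T2), because $\chi$ vanishes on the following vectors.

* For $P_0$, put $1$ everywhere.
* For $P_1$, put $2$ at the centre and $1$ elsewhere.
* For $P_2$, put $1,3,2,3,1$ on the successive rows.
* For $P_3$, put $2$ at $a_1,a_2,b_0,b_1$ and $1$ elsewhere.

### 3.2. Flat quivers

Call arrows $u\to v$ and $v\to w$ *paired* if $u=\tau w$. A *side* at $v$ is such a pair, or an arrow at $v$ that is not paired there. Call $\Delta$ *flat* if each vertex has at most two sides. Meshes then have at most two middle vertices. A mesh with two is a *square*.

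Let $\Delta$ be connected and flat. Attach a 2-cell to its underlying graph along each square, and let $\widetilde\Delta$ be the quiver of the universal cover. Meshes and relations lift, giving a Galois covering $k[\widetilde\Delta]\to k[\Delta]$.

We label the sides at each vertex of $\widetilde\Delta$ "up" and "down", with different labels on different sides, so that each arrow is up at one endpoint and down at the other. This is possible because a choice at one vertex propagates uniquely along arrows, and propagation around a square returns the original choice.

By simple connectivity there are integer functions $t$ and $h$ on the vertices such that $t$ increases by $1$ along each arrow and the *height* $h$ increases by $1$ on going up. A vertex has at most four neighbours: an upper and a lower predecessor, and an upper and a lower successor. Two neighbours of a vertex at equal height are related by $\tau$.

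The middle vertices of a square are its *top* and *bottom*. An *ascending walk* is a walk, ignoring directions of arrows, whose height increases at every step. In $\widetilde\Delta$ the patterns have these descriptions.

* $P_1$: a vertex is the top of one square and the bottom of another.
* $P_2$: the top of a square has two upper neighbours, and its bottom has two lower neighbours.
* $P_3$: two squares share an arrow, the top of the higher has an upper neighbour, and the bottom of the lower has a lower neighbour.

The complexes of these patterns are simply connected. Hence they occur in $\Delta$ if and only if they occur in $\widetilde\Delta$. The coordinates $(t,h)$ show that an occurrence in $\widetilde\Delta$ is an isomorphism onto a full translation subquiver.

**Proposition 1.** *Let $\Delta$ be finite, connected and flat, with $k[\Delta]$ finite-dimensional.*

*(a) If $P_1$, $P_2$ or $P_3$ occurs in $\Delta$, then $k[\Delta]$ is representation-infinite.*

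*(b) Suppose none of them occurs, and that $\widetilde\Delta$ has the following properties.*

* **(W1)** *No ascending walk of length $3$ starts at the top of a square. If the bottom of that square has a lower neighbour, then none of length $2$ starts at its top. The same holds upside down.*
* **(W2)** *Ascending walks have length at most $7$.*

*Then $k[\Delta]$ is representation-finite, and its indecomposables have dimension at most $24\cdot3^{13}$.*

Part (a) follows from (T1), since some $k[P_i]$ is a quotient of $k[\widetilde\Delta]$. For the rest of this section, assume the hypotheses of (b).

**Lemma 2.** *For every finite full subquiver $R$ of $\widetilde\Delta$, the algebra $k[R]$ satisfies the separation condition.*

*Proof.* Only vertices $a$ with two successors $b,c$ in $R$ need attention. If $a$ is the source of a square of $R$, then the submodules generated by $a\to b$ and $a\to c$ meet at its sink. The radical of the projective at $a$ is then indecomposable. So it suffices to show that $a$ is the source of a square of $R$ whenever $b$ and $c$ are connected in $R\setminus\{a\}$.

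Take a simple cycle $z$ in $R$ passing through $b,a,c$ in succession. By simple connectivity, $z$ is the boundary modulo $2$ of a finite set $Z$ of squares of $\widetilde\Delta$. Around any vertex there are four possible squares, arranged cyclically, in which it is the source, bottom, sink or top. Since $P_1$ does not occur, it cannot be both a bottom and a top.

At a vertex outside $z$, parity forces $Z$ to contain all four squares or none, and hence none. So all squares of $Z$ lie in $R$. At $a$, parity forces $Z$ to contain either just the square with source $a$, or the other three. The second possibility gives $P_1$. ∎

### 3.3. The main lemma

Let $R$ be a finite full subquiver of $\widetilde\Delta$, and let $x$ be a strictly positive function on its vertices. In this subsection neighbours, meshes and distances refer to $R$.

The *excess* of a mesh is the sum of $x$ over its middle vertices, minus the values at its source and sink. A vertex $v$ is *balanced* if $(x,e_v)=0$.

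**Lemma 3.** *Suppose that*

*(i) no vertex is both the source of a mesh and the sink of a mesh;*

*(ii) every mesh has nonnegative excess.*

*Then every vertex is within distance $13$ of an unbalanced vertex.*

*Proof.* Suppose all vertices within distance $13$ of some vertex $o$ are balanced. The hypotheses are invariant under reversing arrows and under turning the quiver upside down.

**Step 1: a conserved quantity.** Call a vertex *plain* if it is neither the source nor the sink of a square. For adjacent $v,w$, let $v_w$ be the other neighbour of $w$ at the height of $v$, if there is one. Put
$$\sigma^\pm(v)=x(v)-\sum_w\bigl(x(w)-x(v_w)\bigr),$$
where $w$ runs over the upper neighbours of $v$ for $\sigma^+$ and over the lower ones for $\sigma^-$. If $v$ is plain, then (1) gives $(x,e_v)=\sigma^+(v)+\sigma^-(v)$.

Let $w$ be an upper neighbour of $v$, with both vertices plain. Put $v'=v_w$ and $w'=w_v$. If $w'$ exists, it has no lower neighbour $v''\ne v$. Indeed, the mesh with ends $w,w'$ has the single middle vertex $v$, and the mesh with ends $v,v''$ would have the single middle vertex $w'$. Then (ii) would give $x(w')<x(v)<x(w')$. Symmetrically, $v'$ has no upper neighbour other than $w$. Therefore
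$$\sigma^+(v)=x(v)+x(v')-x(w)-x(w')=-\sigma^-(w).$$

Consequently, if $v_0,\dots,v_m$ is an ascending walk of plain balanced vertices and $v_m$ has no upper neighbour, then
$$\sigma^+(v_0)=x(v_m)>0.\tag{2}$$
The same holds upside down.

Take a maximal ascending walk through $o$. If all its vertices were plain, then (W2) and (2) would make both $\sigma^+(o)$ and $\sigma^-(o)$ positive. This contradicts balance at $o$. So some square has a vertex within distance $7$ of $o$.

**Step 2: a maximal ladder.** Extend that square to a maximal sequence of squares $s_1,\dots,s_n$ in which the top of $s_i$ is the source or sink of $s_{i+1}$. Equivalently, the bottom of $s_{i+1}$ is respectively the sink or source of $s_i$. A change between the two alternatives produces $P_1$. So, after reversing arrows if necessary, the squares form a ladder
$$\begin{matrix}a_0&\to&a_1&\to&\cdots&\to&a_n\\ \downarrow&&\downarrow&&&&\downarrow\\ b_0&\to&b_1&\to&\cdots&\to&b_n\end{matrix}$$
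in which $s_i$ has top $a_i$ and bottom $b_{i-1}$. By maximality, $a_n$ and $b_0$ are plain. Since $P_3$ does not occur, $n\le3$. All vertices within distance $2$ of the ladder are thus within distance $7+4+2$ of $o$, and are balanced.

An upper neighbour $w$ of $a_n$ has no other lower neighbour, since otherwise $a_n$ would be the source or sink of a square. It follows that $w$ is plain, since otherwise $a_n$ would be the bottom of a square, giving $P_1$. An upper neighbour of $w$ has no upper neighbour by (W1), so it is plain too.

From now on we write $a_i,b_i$ also for the values of $x$. Let $U$ be the sum of $x$ over the upper neighbours of $a_n$, and let $D$ be its sum over the lower neighbours of $b_0$. By (2),
$$\sigma:=a_n-U>0,\qquad \rho:=b_0-D>0 .$$
Moreover, if no ascending walk of length $2$ starts at $a_n$, then each upper neighbour of $a_n$ has value $\sigma$. The corresponding statement holds for $b_0$ and $\rho$.

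**Step 3: the case $n=1$.** Put
$$T=x(\tau a_1)+x(\tau^{-1}a_1),\qquad T'=x(\tau b_0)+x(\tau^{-1}b_0),\qquad S=a_0+b_1.$$
Adding the balance equations at $a_0$ and $b_1$ gives $3S=2a_1+2b_0+T+T'$. Balance at $a_1$ and $b_0$ gives $U=2a_1+T-S$ and $D=2b_0+T'-S$. Hence
$$U=2\rho+T',\qquad D=2\sigma+T .$$

In particular $U,D>0$. By (W1) and Step 2, we have $U=r\sigma$ and $D=r'\rho$. Here $r$ counts the upper neighbours of $a_1$ and $r'$ counts the lower neighbours of $b_0$. Since $UD\ge4\sigma\rho$, we get $r=r'=2$. This is $P_2$, a contradiction.

**Step 4: the cases $n=2,3$.** By (i) and (1), a mesh with excess $\mu$, balanced source $a$ and balanced sink $d$ satisfies
$$x(a)=\mu+\sum_{u\to a}x(u),\qquad x(d)=\mu+\sum_{d\to u}x(u).\tag{3}$$

Let $\mu_i=a_i+b_{i-1}-a_{i-1}-b_i$ be the excess of $s_i$. A predecessor of $a_{i-1}$ must be $\tau b_{i-1}$ or $\tau a_i$. By (i), the latter can exist only for $i=n$. A successor of $b_i$ must be $\tau^{-1}a_i$ or $\tau^{-1}b_{i-1}$. The latter can exist only for $i=1$.

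Suppose $\tau^{-1}a_n$ exists. Its mesh has the single middle vertex $b_n$, so (ii) and (3) give
$$\mu_n=b_n-x(\tau^{-1}a_n)\ge a_n\ge a_{n-1}\ge\mu_n+a_{n-2}>\mu_n .$$
So $\tau^{-1}a_n$ does not exist. Symmetrically, $\tau b_0$ does not exist.

Put $e=x(\tau a_n)$ and $g=x(\tau^{-1}b_0)$. Then $\mu_1=a_0>0$ and $\mu_n=b_n>0$. Balance at $a_n$ and $b_0$ gives
$$U=2a_n+e-a_{n-1}-b_n,\qquad D=2b_0+g-a_0-b_1 .$$

*Suppose $n=3$.* By (3),
$$a_1=\mu_1+\mu_2,\quad a_2=a_1+\mu_3+e,\quad b_2=\mu_2+\mu_3,\quad b_1=b_2+\mu_1+g.$$
The definitions of the $\mu_i$ now give
$$\mu_2=\mu_1+\mu_3+e+g,\qquad a_3=a_2+\mu_3-\mu_2,\qquad b_0=b_1+\mu_1-\mu_2 .$$
Thus $U=\mu_3+e-g$ and $D=\mu_1+g-e$, so $U+D>0$. If $U>0$, the two upper squares give $P_3$. If $D>0$, the two lower squares do. This is a contradiction.

*Suppose $n=2$.* By (3), $a_1=\mu_1+\mu_2+e$ and $b_1=\mu_1+\mu_2+g$. With $\varepsilon=e-g$ we obtain $a_2=2\mu_2+\varepsilon$ and $b_0=2\mu_1-\varepsilon$. Hence
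$$U=2\mu_2-\mu_1+2\varepsilon,\qquad D=2\mu_1-\mu_2-2\varepsilon,\qquad\sigma=\mu_1-\varepsilon .$$
It follows that $U+2D=\mu_1+2\sigma$.

Since $P_3$ does not occur, we may assume by symmetry that $D=0$. Then $U>2\sigma$. But the bottom $b_1$ of $s_2$ has the lower neighbour $b_0$. So (W1) and Step 2 give $U\le2\sigma$, a contradiction. ∎

### 3.4. Proof of Proposition 1(b)

Suppose $k[R]$ is tilted and $M$ is a sincere module with $\operatorname{pd}M\le1$ and $\operatorname{id}M\le1$. We check that Lemma 3 applies to $x=\underline{\dim}\,M$.

For a mesh with source $a$ and sink $d$, the simple modules satisfy $\operatorname{Ext}^2(S_a,S_d)\ne0$. Thus $\operatorname{pd}S_a=2=\operatorname{id}S_d$, and (i) follows from (T3).

Since the global dimension is at most $2$, submodules of $M$ have projective dimension at most $1$. Hence $\operatorname{Hom}(S_a,M)=0$. Also $\operatorname{Ext}^2(S_a,M)=0$. In terms of the Euler bilinear form, the excess of the mesh is
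$$-\langle e_a,x\rangle=\dim\operatorname{Ext}^1(S_a,M)\ge0.$$
This is (ii).

*Every $k[R]$ with $R$ finite is representation-finite.* Otherwise choose a minimal counterexample $R$. By Lemma 2 and (T2), $k[R]$ is tame concealed. Then (T3) supplies a module $M$ as above for which every vertex is balanced. This contradicts Lemma 3.

*Supports are bounded.* Let $R$ be the support of an indecomposable $k[\widetilde\Delta]$-module. Choose a sincere indecomposable $k[R]$-module $M$ of maximal dimension, and put $x=\underline{\dim}\,M$. By Lemma 2, (T2) and (T3), Lemma 3 applies, and $\chi(x)=1$.

We use the standard argument on maximal roots from [Ri]. Weak positivity and maximality give $\chi(x+e_v)\ge2$, so $(x,e_v)\ge0$ for every $v$. Since $\sum_vx(v)(x,e_v)=2$, at most two vertices are unbalanced. A ball of radius $13$ in a graph of degree at most $4$ has fewer than $2\cdot3^{13}$ vertices. Hence $R$ has at most $4\cdot3^{13}$ vertices.

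Thus $k[\widetilde\Delta]$ is locally representation-finite. By Ovsienko's bound, its indecomposables have dimension at most $24\cdot3^{13}$. Now apply (T1). ∎

## 4. Proof of Theorem A

Let $\Lambda$ be representation-finite. Its Auslander–Reiten quiver $\Gamma_\Lambda$ has no loops or multiple arrows. We repeatedly use that an irreducible map is a proper monomorphism or a proper epimorphism.

**Lemma 4.** *If $P_0$ occurs in $\underline\Gamma_\Lambda$, the stable Auslander algebra is representation-infinite.*

*Proof.* The associated graded category of $\operatorname{ind}\Lambda$ is a mesh category of $\Gamma_\Lambda$ [BG, §5]. Modulo the cube of the radical, all relations are homogeneous. So the stable Auslander algebra has $k[\underline\Gamma_\Lambda]/\operatorname{rad}^3$ as a quotient.

This quotient has a Galois $\mathbb Z$-cover with arrows $(u,m)\to(v,m+1)$ for each arrow $u\to v$. That cover has $k[P_0]$ as a quotient. Apply (T1). ∎

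**Lemma 5.** *Suppose $P_0$ does not occur in $\underline\Gamma_\Lambda$. Then $\Lambda$ is special biserial, $\underline\Gamma_\Lambda$ is flat, and the stable Auslander algebra is a mesh category $k[\underline\Gamma_\Lambda]$.*

*Proof.* An occurrence of $P_0$ amounts to a non-projective, non-injective indecomposable with three non-projective successors in $\Gamma_\Lambda$. Equivalently, it has three non-injective predecessors. This condition is self-dual.

Suppose an almost split sequence $0\to X\to E\to Y\to0$ has three middle summands $E_1,E_2,E_3$, none projective-injective. By duality we may assume $\ell(X)\le\ell(Y)$.

First suppose no $E_i$ is injective. The modules $\tau^{-1}E_i$ are non-projective successors of $Y$, and
$$\sum_i\ell(\tau^{-1}E_i)\ge3\ell(Y)-\ell(E)\ge\ell(Y).$$
The successors of an injective module are the summands of its quotient by the socle. So $Y$ is not injective, and $P_0$ occurs at $Y$.

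Now suppose $E_1$ is injective, and hence not projective. Then $\ell(E_1)>\ell(Y)\ge\ell(X)$, so $X$ embeds in $E_1$ and has simple socle. Also $\ell(E_2)+\ell(E_3)<\ell(X)$, so $E_2$ and $E_3$ are proper quotients of $X$ and are not projective. Thus $X$ has the three predecessors $\tau E_i$. A projective with simple socle has at most one predecessor. So $X$ is not projective, and $P_0$ occurs at $X$.

Hence every almost split sequence has at most two middle summands that are not projective-injective. These summands correspond exactly to the sides of its end term in $\underline\Gamma_\Lambda$. So $\underline\Gamma_\Lambda$ is flat, and $\Lambda$ is special biserial by (T4).

The maps fixed in (T4) define a full functor $k[\Gamma_\Lambda]\to\operatorname{ind}\Lambda$, for suitable coefficients in the mesh relations. Let $K$ be its kernel and $J$ the arrow ideal. Write an element of $K$ with target $Y$ as $\sum_\alpha\alpha f_\alpha$, where $\alpha$ runs over the arrows into $Y$.

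If $Y$ is projective, each $f_\alpha$ lies in $K$. Otherwise, exactness of the almost split sequence lets us arrange this by subtracting a multiple of the mesh relation. Thus $K\subseteq JK$, and so $K\subseteq\bigcap_mJ^m=0$. Killing the projectives finishes the proof. ∎

The last argument also shows that the ordinary Auslander algebra of a representation-finite special biserial algebra is a mesh category.

**Lemma 6.** *The translation quiver $\underline\Gamma_\Lambda$ has the following properties.*

* **(α)** *For every path $u\to v\to w$, at least one of $\tau^{-1}u$ and $\tau w$ is defined.*
* **(β)** *If $v\to w$ is an arrow, $v$ has two successors and $w$ has two predecessors, then at least one of $\tau^{-1}v$ and $\tau w$ is defined.*

*Proof.* If (α) fails, then the module $u$ is injective and the module $\tau w$ is projective. They are distinct middle summands of the almost split sequence ending in $v$. But $\ell(u)>\ell(v)$ and $\ell(\tau w)>\ell(\tau v)$, contradicting additivity of length.

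If (β) fails, then $v$ is injective with $v/\operatorname{soc}v$ decomposable, and $\tau w$ is projective with decomposable radical. So $v$ does not have simple top, and $\tau w$ does not have simple socle. An irreducible map $\tau w\to v$ can therefore be neither surjective nor injective, a contradiction. ∎

**Lemma 7.** *Let $\Delta$ be connected and flat, and suppose it satisfies (α) and (β). If neither $P_1$ nor $P_3$ occurs, then $\widetilde\Delta$ satisfies (W1) and (W2).*

*Proof.* Properties (α) and (β) lift to $\widetilde\Delta$. We first prove:

(∗) Suppose $v$ has an upper neighbour $w$ and a lower neighbour that are both successors or both predecessors of $v$. If $w$ has an upper neighbour $z$, then either $v$ is the bottom of a square, or $v$ is the source or sink of a square with top $w$.

By symmetry, assume they are successors. If $\tau^{-1}v$ is defined, the second alternative holds. Otherwise $w$ has an upper predecessor: it is $z$ if $z\to w$, and it is $\tau z$ by (α) if $w\to z$. Then $\tau w$ is defined by (β), and $v$ is the bottom of the square with sink $w$. This proves (∗).

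Let $v,w,z$ be an ascending walk from the top $v$ of a square $s$. The vertex $v$ has both a lower predecessor and a lower successor, so (∗) applies. As $P_1$ does not occur, $w$ is the top of a square $s'$ sharing an arrow with $s$. As $P_3$ does not occur, the bottom of $s$ has no lower neighbour.

The bottom of $s'$ does have a lower neighbour. Applying the same argument to $s'$ shows that $z$ has no upper neighbour. This proves (W1).

Suppose $v_0,\dots,v_8$ is an ascending walk. By (α), $v_4$ has an upper and a lower neighbour that are both successors or both predecessors, with at least one of them on the walk. Turning the quiver upside down if necessary, assume the upper one is $v_5$. By (∗), $v_4$ is the bottom of a square or $v_5$ is the top of one. Both contradict (W1). This proves (W2). ∎

The implication (2)⇒(3) of Theorem A follows from Lemmas 4 and 5 and Proposition 1(a). The converse follows from Lemmas 5–7 and Proposition 1(b), applied to each component of $\underline\Gamma_\Lambda$.

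### All four patterns are needed

For a path algebra of type $D_4$, the pattern $P_0$ occurs. The others do not, since each would give a non-backtracking walk through five vertices of the orbit graph $D_4$.

For a path algebra of type $A_n$, encode the orientation by integers $s_1,\dots,s_n$ with $|s_{h+1}-s_h|=1$. Its Auslander–Reiten quiver has vertex set
$$\{(t,h):1\le h\le n,\quad s_h\le t\le s_{n+1-h}+n-1,\quad t\equiv s_h \bmod 2\},\tag{4}$$
with arrows $(t,h)\to(t+1,h\pm1)$ and projectives at $t=s_h$. For $s=(0,1,2,1,0)$, only $P_1$ occurs in $\underline\Gamma$. For $s=(0,1,0,-1,0)$, only $P_2$ occurs.

Finally, take the gentle algebra with arrows $1\to3$, $2\to3$, $3\to4$, $3\to5$, $2\to6$, $7\to5$ and zero relations $1\to3\to4$ and $2\to3\to5$. Writing modules by their supports, $\underline\Gamma$ is

```
       7             26  →  2
       ↑             ↑      ↑
      1357 → 13  → 1236  → 123 → 1
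       ↑     ↑       ↑      ↑
35  → 357  → 3   →  236  →  23
       ↑     ↑              ↑
      3457 → 34            234
```

Here $\tau$ moves one step left and one step down. The two squares on $3,236,23,13,1236,123$, together with $234$ and $1357$, form $P_3$.

The vertices with four neighbours are $357$, $3$, $1236$ and $123$. Each is a middle vertex of just one square, and no two are middle vertices of the same square. So $P_1$ and $P_2$ do not occur, and clearly $P_0$ does not. Theorem A is proved. ∎

**Remark.** For $\Lambda$ connected, non-semisimple, representation-finite and self-injective, Riedtmann's theorem gives $\underline\Gamma_\Lambda=\mathbb Z\Sigma/G$ with $\Sigma$ Dynkin. Then $P_0$ occurs in types $D$ and $E$, and $P_1$ occurs in type $A_n$ for $n\ge5$. No pattern occurs in type $A_n$ for $n\le4$. This recovers the classification in [HM, Hi].

## 5. Coverings and the proof of Theorem C

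Let $E_Z$ be the middle term of the almost split sequence ending in $Z$. The almost split sequences give the minimal projective resolutions of the simple functors in (T5). By the horseshoe lemma, if $(X\subseteq Y)$ corresponds to $F$, then
$$Y\text{ is a direct summand of }\bigoplus_ZE_Z^{\dim F(Z)}.\tag{5}$$
This holds over any locally representation-finite category.

Let $R$ be locally bounded. Call $\mathcal S(R)$, or the morphism category $\mathrm H(R)$, *locally finite* if each object of $R$ lies in the support of only finitely many of its indecomposables. This is equivalent to local boundedness as used in [HM].

**Proposition 8.** *For every Galois covering $R\to R/G$ of locally bounded categories, $\mathcal S(R)$ is locally finite if and only if $\mathcal S(R/G)$ is. The same holds for $\mathrm H$.*

*Proof.* For $\mathrm H$, apply (T1) to $R\otimes k\vec A_2\to(R/G)\otimes k\vec A_2$.

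For $\mathcal S$, either condition makes both $R$ and $R/G$ locally representation-finite. Push-down preserves and reflects projectivity. So $\underline{\operatorname{ind}}\,R\to\underline{\operatorname{ind}}(R/G)$ is a Galois covering of locally bounded categories.

By (T1), it remains to see that $\mathcal S(R)$ is locally finite exactly when $\underline{\operatorname{ind}}\,R$ is locally representation-finite, and likewise for $R/G$. One implication holds because $F(Z)\ne0$ forces the supports of $Z$ and $Y$ to meet. The other follows from (5). ∎

*Proof of Theorem C.* By Theorem A and Lemma 5, $\Lambda$ is special biserial. Let $\Lambda'$ be the string algebra obtained by factoring out the socles of the non-uniserial indecomposable projective-injectives. Then $\mathcal S(\Lambda')$ is of finite type.

A string with six vertices would give a path algebra $H$ of type $A_6$ as a quotient of the universal cover of $\Lambda'$, whose quiver is a union of trees. By Proposition 8, $\mathcal S(H)$ would be of finite type. In (4) we may normalize $s_3=0$ and $s_4=1$. Then
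$$(4,1),\ (3,2),\ (5,2),\ (4,3),\ (3,4),\ (5,4),\ (4,5)$$
are non-projective vertices forming $P_1$. This contradicts Theorem A.

So string modules have length at most $5$, and all indecomposables have length at most $6$. Moreover $\ell(E_Z)\le10$. By Proposition 1(b) and (5), we may take $C=240\cdot3^{13}$. ∎

## 6. Proof of Theorem B

Representations concentrated at a sink show that $\Lambda$ must be representation-finite. Put $\mathcal C=\underline{\operatorname{mod}}\,\Lambda$. By (T6) we may work with $\operatorname{rep}(Q,\mathcal C)$.

Finite type passes to subquivers of $Q$ and to quotient algebras of $\Lambda$. It also passes to ideal quotients of $\mathcal C$, because representations of a quiver lift along them. Since $\operatorname{mod}k$ is such a quotient, $Q$ must be Dynkin. The case $A_1$ is trivial, and $A_2$ is Theorem A.

### 6.1. Necessity

Let $Q\times\underline\Gamma_\Lambda$ have vertices $(i,u)$, and an arrow $(i,u)\to(j,v)$ for each pair of arrows $i\to j$ and $u\to v$. The objects of $\operatorname{rep}(Q,\mathcal C)$ whose maps lie in the radical form a subcategory closed under summands. Reducing those maps modulo $\operatorname{rad}^2$ gives a dense additive functor to the representations of $Q\times\underline\Gamma_\Lambda$. So finite type forces this quiver to be a union of Dynkin quivers.

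For $Q=\vec A_3$, a mesh with two middle vertices gives a subquiver $\widetilde A_3$. A vertex with two predecessors and two successors gives $\widetilde D_4$. This proves necessity in the third row of the table.

Call two arrows with a common start or a common end a *fork*. If $Q$ is a non-linear $A_3$, a fork in $\underline\Gamma_\Lambda$ gives $\widetilde A_3$ or $\widetilde D_4$, so it is excluded.

Forks are also excluded for $Q=\vec A_4$. Indeed, a fork gives a quotient $\operatorname{proj}k\Sigma$ of $\mathcal C$, where $\Sigma$ is a non-linear $A_3$. Interchanging the two quivers gives
$$\operatorname{rep}(\vec A_4,\operatorname{proj}k\Sigma)\simeq\operatorname{mono}(\Sigma,k\vec A_4).$$
This is of infinite type by the previous paragraph, because $\underline\Gamma_{k\vec A_4}$ has a fork.

Now let $Q$ belong to one of the last two rows, and assume finite type. Then $Q$ contains $\vec A_4$ or a non-linear $A_3$. So $\underline\Gamma_{\Lambda'}$ has no fork for any quotient $\Lambda'$ of $\Lambda$.

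If $\Lambda$ were not Nakayama, its ordinary quiver would have a fork. Factor out all other arrows and the square of the radical. The resulting algebra $\Lambda'$ is stably equivalent to the path algebra of its separated quiver [ARS, X.2]. The only nontrivial component of that quiver is a non-linear $A_3$. So $\underline\Gamma_{\Lambda'}$ is a fork, a contradiction. Hence $\Lambda$ is Nakayama.

If $L$ were uniserial of length $4$, then $\operatorname{rad}L/\operatorname{soc}L$ would have the two non-projective successors $L/\operatorname{soc}L$ and $\operatorname{rad}L/\operatorname{rad}^2L$. Hence $\operatorname{rad}^3\Lambda=0$.

In the last row, $Q$ contains a quiver of type $D_4$ or $A_5$. The Auslander–Reiten quivers of those path algebras contain $P_0$ and $P_1$, respectively. Their Auslander algebras are therefore representation-infinite. By [AR1], so is $kQ\otimes k\vec A_2$.

Suppose $\operatorname{rad}^2\Lambda\ne0$. A uniserial module $L$ of length $3$ gives a path
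$$\operatorname{rad}L/\operatorname{soc}L\to L/\operatorname{soc}L\to L/\operatorname{rad}L$$
in $\underline\Gamma_\Lambda$. Write $\mathcal C/\operatorname{rad}^2=\operatorname{proj}B$, and grade $B$ by path length. This path gives three graded projectives whose additive closure is equivalent to $\operatorname{mod}k\vec A_2$.

So there are infinitely many indecomposable graded representations of $Q$ by projective $B$-modules, all in a fixed finite range of degrees. Forgetting the grading preserves indecomposability and identifies only degree shifts [GG]. Thus $\operatorname{rep}(Q,\operatorname{proj}B)$ is of infinite type, a contradiction.

### 6.2. Two reductions

A full additive functor between Krull–Schmidt categories sends the indecomposables that it does not kill to pairwise non-isomorphic indecomposables. We apply this twice. The first construction is modelled on the cokernel functors in [AR1, BBOS]. The second is a version of the classical reflection functors.

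**Lemma 9.** *Let $B$ be an algebra.*

*(a) If $\operatorname{rep}(\vec A_m,\operatorname{mod}B)$ is of finite type, then so is $\operatorname{rep}(\vec A_{m+1},\operatorname{proj}B)$.*

*(b) If $B$ is self-injective and $Q$ is a tree, then finite type of $\operatorname{rep}(Q,\operatorname{proj}B)$ does not depend on the orientation of $Q$.*

*Proof.* (a) Send $X_0\to\dots\to X_m$ to the sequence of cokernels of $X_0\to X_i$, for $1\le i\le m$. In an object that is killed, all maps are split epimorphisms. So only finitely many indecomposables are killed.

To prove fullness, lift a morphism between the cokernels to maps $f_i:X_i\to Y_i$, and put $f_0=0$. Proceed downwards from $i=m-1$. The difference of the two composites $X_i\to Y_{i+1}$ lands in the image of $Y_0$. Since $X_i$ is projective, it factors through $Y_0$. Correcting $f_i$ by the resulting map $X_i\to Y_0\to Y_i$ makes the square commute and does not change the map on cokernels.

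(b) Let $i$ be a sink, and let $Q'$ be obtained by reversing the arrows at $i$. Let $\mathcal K$ be the category of pairs $(X,K)$, where $X\in\operatorname{rep}(Q\setminus\{i\},\operatorname{proj}B)$ and $K$ is a submodule of $\bigoplus_{j\to i}X_j$.

Taking the kernel of the map to $X_i$ defines a functor $\operatorname{rep}(Q,\operatorname{proj}B)\to\mathcal K$. It is full and dense because projectives and injectives coincide. Taking the image of the map from $X_i$ defines a full dense functor $\operatorname{rep}(Q',\operatorname{proj}B)\to\mathcal K$. Both functors kill only objects concentrated at $i$. Finally, all orientations of a tree are related by such reversals. ∎

### 6.3. Sufficiency

**The last row.** Here $\mathcal C$ is semisimple, so Gabriel's theorem on Dynkin quivers applies. This case is already in [GKKP].

**The fourth row.** Let $B$ be a cyclic Nakayama algebra with radical square zero. Then $B\otimes k\vec A_3$ is a Galois cover of $k[x]/(x^2)\otimes k\vec A_3$. The latter is representation-finite; see [BB, Proposition 4.2]. By (T1) and Lemma 9, $\operatorname{rep}(Q,\operatorname{proj}B)$ is of finite type for every $Q$ of type $A_n$ with $n\le4$.

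A connected Nakayama algebra with $\operatorname{rad}^3=0$ is a quotient of a self-injective Nakayama algebra of Loewy length $3$. The stable category of the latter is $\operatorname{proj}B$ for such a $B$. This proves the fourth row.

**The third row.** By Lemma 5, $\underline\Gamma_\Lambda$ is flat and $\mathcal C$ is given by its mesh relations. These are now zero relations.

Suppose $v$ has two successors, and let $w$ be one of them. Then $\tau^{-1}v$ is undefined. By (β), $w$ has no other predecessor. By (α), it then has no successor. So both successors of $v$ are leaves. By hypothesis $v$ has at most one predecessor. By flatness, an arrow into $v$ is paired with one of the two outgoing arrows. The dual statements hold for vertices with two predecessors.

At a vertex with exactly one predecessor and one successor, the two arrows are paired by (α).

Consequently, each component of $\mathcal C$ is given either by a cyclic Nakayama algebra with radical square zero, which we have treated, or by a quotient of the following gentle algebra $B_n$, for some $n\ge2$. Its quiver is
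$$0\to1\to\dots\to n\to n+1,\qquad p\to1,\qquad n\to q,$$
and its relations are the paths $(i-1)\to i\to(i+1)$ for $1\le i\le n$. Note that $B_n\cong B_n^{\mathrm{op}}$.

We show that the Auslander algebra of $B_n$ is representation-finite. Write string modules by their vertices. The Auslander–Reiten quiver of $B_n$ consists of the following parts.

* The path $[n,n+1]\to[n]\to[n-1,n]\to\dots\to[1]\to[0,1]$.
* The path $[p,1,2]\to[p,1]\to[p,1,0]$. Its vertices receive arrows from $[1,2]$, $[1]$, $[0,1]$ respectively, and its last vertex maps to $[p]$ and $[0]$.
* The path $[n+1,n,q]\to[n,q]\to[n-1,n,q]$. Its vertices map to $[n,n+1]$, $[n]$, $[n-1,n]$ respectively, and its first vertex receives arrows from $[q]$ and $[n+1]$.
* For $n=2$ only, the path $[1,2,q]\to[p,1,2,q]\to[p,1,2]$.

This quiver is flat and its square complex is simply connected. Normalize heights by $h[i]=0$ for $1\le i\le n$ and $h[i,i+1]=(-1)^i$. All heights lie in $[-2,2]$ if $n\ge3$, and in $[-3,1]$ if $n=2$. With at most five heights, (W1) and (W2) hold and $P_3$ cannot occur.

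The only vertices with four neighbours are $[p,1,0]$, $[n+1,n,q]$ and, when $n=2$, also $[1,2]$. The first two are not middle vertices of squares. The third is a middle vertex of only one square, whose other middle vertex has two neighbours. So $P_1$ and $P_2$ do not occur.

By Proposition 1(b), the Auslander algebra of $B_n$ is representation-finite. Apply Lemma 9(a) to it with $m=1$. This shows that $\operatorname{rep}(\vec A_2,\operatorname{mod}B_n)$ is of finite type. Applying Lemma 9(a) to $B_n$ with $m=2$ shows that $\operatorname{rep}(\vec A_3,\operatorname{proj}B_n)$ is of finite type. Theorem B is proved. ∎
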